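\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{rk}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\N{{\mathbb N}}
\def\M{{\mathcal M}}
\def\Tr{\operatorname{Tr}}
\newcommand{\wh}[1]{\widehat{#1}}

\begin{document}

\title[A short proof of the twisted Burnside theorem]
{A short proof of the twisted Burnside theorem for groups of type I}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fel'shtyn and Troitsky proved that, for an endomorphism $\phi$ of a
finitely generated group of type I, the number of $\phi$-conjugacy
classes equals the number of $\phi$-invariant classes of irreducible
unitary representations as soon as either number is finite. We give a
short elementary proof, in which both numbers appear as the dimension of
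one space of functions. The main step is a finite sum of translates of
an Abelian character. The finite and the infinite cases are treated at
once, and finite generation turns out to be unnecessary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and formulation of the result}

\begin{dfn}
An endomorphism $\phi$ of a discrete group $G$ determines the
\emph{twisted action}
$$
g*x=g\,x\,\phi(g)^{-1},\qquad g,x\in G,
$$
of $G$ on itself. The orbit $\{x\}_\phi$ is the
\emph{$\phi$-conjugacy class} of $x$, and the number of orbits is the
\emph{Reidemeister number} $R(\phi)$.
\end{dfn}

\begin{dfn}
Let $\wh G$ be the set of equivalence classes of irreducible unitary
representations of $G$. We write $S(\phi)$ for the number of
$\rho\in\wh G$ such that $\rho\circ\phi$ is equivalent to $\rho$.
\end{dfn}

These numbers, like all dimensions below, take values in
$\N\cup\{\infty\}$: infinite cardinals are not distinguished. For a
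finite group and the identity map, the equality $R(\phi)=S(\phi)$ is
Burnside's theorem. We prove the following statement.

\begin{teo}[Main Theorem]\label{teo:main}
Let $\phi$ be an endomorphism of a discrete group $G$ of type {\rm I}.
Then $R(\phi)=S(\phi)$. In particular, the finiteness of either number
implies the finiteness of the other.
\end{teo}

For finitely generated $G$ this is the main theorem of Fel'shtyn and
Troitsky \cite[Theorem 1.4]{FT1}, which settled a conjecture of
Fel'shtyn and Hill \cite{FH} for such groups. The Abelian case is in
\cite{FH}. The case of finite groups goes back to Ado and Ree (see
\cite{ST} for the history). Outside type I the equality can fail
\cite{FTV}. We do not know of an earlier statement of
Theorem~\ref{teo:main} without finite generation.

The argument of \cite[\S\S 4--5]{FT1} assumes $R(\phi)<\infty$. It
compares the twisted classes of $G$ with those of a $\phi$-invariant
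Abelian subgroup, and then uses the topology of $\wh G$ and norm
estimates. Later proofs, which also treat the finite-dimensional
representations of almost polycyclic groups, pass to finite quotients:
see \cite{FT2,FT3} for automorphisms, \cite{FT4} for endomorphisms with
$R(\phi)<\infty$, and \cite{Ter} for the underlying separability
properties.

Here we stay in $G$ and consider the space $\M^\phi$ of those matrix
coefficients of finite-dimensional unitary representations which are
constant on $\phi$-conjugacy classes. We show that
$$
S(\phi)=\dim\M^\phi=R(\phi).
$$
The first equality (Section~\ref{sec:coef}) is a known consequence of
Schur's lemma. It appears in \cite[\S 3]{FT1}, \cite[\S 5]{FT2} and
\cite[Lemma 5.1]{FT4}, and we include its proof. The simplification lies
in the second equality (Section~\ref{sec:typeI}), which we obtain without
$\phi$-invariant subgroups, separability, or the theorem for finite
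groups. Section~\ref{sec:ex} contains two examples and a comparison with
the method of finite quotients, and is not needed for the proof.

\section{Matrix coefficients and fixed representations}\label{sec:coef}

In this section $G$ is arbitrary. Let $\M$ be the space of functions on
$G$ spanned by the matrix coefficients of its finite-dimensional unitary
representations, and put
$$
\M^\phi=\{f\in\M \mid f(g*y)=f(y)\mbox{ for all } g,y\in G\}.
$$
Let $\wh G_f\subset\wh G$ consist of the finite-dimensional classes, and
fix a representative of each of them. We need one textbook fact.

\begin{teo}[Frobenius--Schur, see {\cite[\S 27]{CR}}]\label{teo:FS}
The matrix entries of pairwise inequivalent finite-dimensional
irreducible complex representations of any group are linearly
independent functions on that group. In particular, distinct
one-dimensional characters are linearly independent.
\end{teo}

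\begin{lem}\label{lem:S}
The dimension of $\M^\phi$ is the number of $\rho\in\wh G_f$ such that
$\rho\circ\phi$ is equivalent to $\rho$.
\end{lem}

\begin{proof}
By complete reducibility and Theorem~\ref{teo:FS}, each $f\in\M$ has a
unique expression as a finite sum
$$
f(y)=\sum_{\rho\in\wh G_f}\Tr\bigl(T_\rho\,\rho(y)\bigr),
$$
where $T_\rho$ is an operator on the space of $\rho$. Then
\begin{equation}\label{eq:shift}
f(g*y)=\sum_{\rho\in\wh G_f}
\Tr\bigl(\rho(\phi(g))^{-1}\,T_\rho\,\rho(g)\,\rho(y)\bigr).
\end{equation}
By uniqueness, $f\in\M^\phi$ if and only if each $T_\rho$ solves
$$
T\rho(g)=\rho(\phi(g))\,T\qquad\mbox{for all } g\in G.
$$
The kernel of a solution is $\rho$-invariant, so a non-zero solution is
injective, hence invertible. Thus one exists exactly when
$\rho\circ\phi$ is equivalent to $\rho$ (for unitary representations,
linear and unitary equivalence agree). In that case the solutions form a
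one-dimensional space by Schur's lemma.
\end{proof}

\section{The case of type I groups}\label{sec:typeI}

As in \cite{FT1}, we translate the type I hypothesis by means of Thoma's
theorem.

\begin{teo}[Thoma \cite{Th}]\label{teo:thoma}
A discrete group of type {\rm I} has an Abelian normal subgroup of finite
index, and all its irreducible unitary representations are
finite-dimensional.
\end{teo}

A \emph{character} of an Abelian group is a homomorphism to the unit
circle. Recall that the characters of an Abelian group separate its
points: this is clear for cyclic groups, and characters extend from
subgroups because the circle is divisible.

\begin{lem}\label{lem:R}
Let $G$ have an Abelian normal subgroup $A$ of finite index, and let
$x_1,\dots,x_n$ lie in distinct $\phi$-conjugacy classes. Then the
functionals $f\mapsto f(x_i)$ are linearly independent on $\M^\phi$.
\end{lem}

\begin{proof}
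Suppose that $\sum_i c_if(x_i)=0$ for all $f\in\M^\phi$. By symmetry it
suffices to show that $c_1=0$. Put $x=x_1$.

The subgroup $B=A\cap\phi^{-1}(A)$ has finite index in $G$. Since $A$ is
Abelian and normal, $\delta(b)=b\cdot x\phi(b)^{-1}x^{-1}$ defines a
homomorphism $\delta:B\to A$, and
\begin{equation}\label{eq:transl}
b*(ax)=a\,\delta(b)\,x,\qquad a\in A,\ b\in B.
\end{equation}
Let $L=\delta(B)$. Then $Lx=B*x\subset\{x_1\}_\phi$.

For a character $\chi$ of $A/L$, define a function $u_\chi$ on $G$ by
$$
u_\chi(ax)=\chi(aL)\quad (a\in A),\qquad u_\chi=0\ \mbox{ outside } Ax.
$$
It lies in $\M$. Indeed, the functions $v$ on $G$ such that
$v(ay)=\chi(aL)v(y)$ for all $a\in A$, $y\in G$ form a space of dimension
$[G:A]$. Right translations give a unitary representation $\pi$ on this
space (the induced representation), and $u_\chi(y)=(\pi(y)u_\chi)(e)$.

By \eqref{eq:transl}, the twisted action of $B$ preserves $Ax$, hence
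also its complement, and leaves $u_\chi$ unchanged. So the finite sum
over the cosets $Bt$,
\begin{equation}\label{eq:sum}
f_\chi(y)=\sum_{Bt\,\in\, B\backslash G}u_\chi(t*y),
\end{equation}
is well defined. It lies in $\M$ by \eqref{eq:shift}, and replacing $y$
by $g*y$ only permutes its terms. Therefore $f_\chi\in\M^\phi$.

Consequently, for every $\chi$,
$$
0=\sum_i c_if_\chi(x_i)=\sum_{q\in A/L}m(q)\,\chi(q),
$$
where $m$ is the finitely supported function
$$
m(aL)=\sum_i c_i\cdot\#\{Bt \mid t*x_i\in aLx\}.
$$
For distinct $q\in A/L$ the functions $\chi\mapsto\chi(q)$ are distinct
characters of the dual group of $A/L$, so they are linearly independent.
Hence $m=0$. But $Lx\subset\{x_1\}_\phi$, so only $i=1$ contributes to
$m(L)$:
$$
0=m(L)=c_1\cdot\#\{Bt\mid t*x\in Lx\}.
$$
The last set contains the coset $B$. Thus $c_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
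By Theorem~\ref{teo:thoma} we have $\wh G=\wh G_f$, so
Lemma~\ref{lem:S} gives $\dim\M^\phi=S(\phi)$. The elements of $\M^\phi$
are functions on the set of $\phi$-conjugacy classes, so
$\dim\M^\phi\le R(\phi)$. By Theorem~\ref{teo:thoma} and
Lemma~\ref{lem:R}, $\dim\M^\phi\ge n$ for every integer $n\le R(\phi)$.
Hence $R(\phi)=\dim\M^\phi=S(\phi)$.
\end{proof}

\section{Examples and discussion}\label{sec:ex}

The sums \eqref{eq:sum} are easy to compute, and they exhibit the fixed
representations.

\begin{ex}
Let $G=\langle a,s\mid s^2=e,\ sas=a^{-1}\rangle$ be the infinite
dihedral group, and let $\phi(a)=a^2$, $\phi(s)=s$. Take
$A=B=\langle a\rangle$. Then $L=A$ for $x=e$, and $L=\langle a^3\rangle$
for $x=s$. Since $s*(a^ks)=a^{-k}s$, there are three classes:
$$
A,\qquad \{a^ks : 3\mid k\},\qquad \{a^ks : 3\nmid k\}.
$$
For trivial $\chi$, formula \eqref{eq:sum} gives twice the characteristic
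functions of $A$ and of $As$. These span the same space as the two
characters of $G/A$. For $x=s$ and non-trivial $\chi$ it gives the
function equal to $0$ on $A$ and to $\omega^k+\omega^{-k}$ at $a^ks$,
where $\omega=e^{2\pi i/3}$. This function is
$y\mapsto\Tr(\rho(s)\rho(y))$, where
$$
\rho(a)=\begin{pmatrix}\omega&0\\0&\omega^{-1}\end{pmatrix},\qquad
\rho(s)=\begin{pmatrix}0&1\\1&0\end{pmatrix}
$$
is the third fixed representation.
\end{ex}

\begin{rk}
The ingredients of Lemma~\ref{lem:R} are familiar. Twisted classes of an
Abelian group are cosets \cite[\S 2]{FT1}. Splitting a class into orbits
of a finite-index subgroup, and inducing from that subgroup, both occur
in \cite[\S 4]{FT1}. The same splitting is used in
\cite[Theorem 5.2]{FT3} and \cite[\S 4]{Ter}. The sum \eqref{eq:sum} is
the usual transfer from $B$-invariants to $G$-invariants.

The difference from \cite{FT1} is that we transfer one character at a
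time, and never have to show that the characteristic function of a class
lies in $\M$. That can be false when $R(\phi)=\infty$, already for the
identity map of $\mathbb Z$. This is why no finiteness assumption enters
the proof.
\end{rk}

\begin{rk}
For finitely generated $G$, the shortest proof that we can assemble from
\cite{FT2,FT3,FT4,Ter} also uses the argument of Lemma~\ref{lem:S} and
the splitting of classes into cosets. It then needs three more steps:
\begin{enumerate}
\item these cosets are closed in the profinite topology;
\item finitely many given classes therefore stay distinct modulo a
normal subgroup of finite index, which can be chosen $\phi$-invariant;
\item the theorem holds for the resulting finite quotient.
\end{enumerate}
The sum \eqref{eq:sum} and the independence of characters replace all
three. Steps (1) and (2) use finite generation, and the next example
shows that they can fail without it.
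\end{rk}

\begin{ex}
Let $G=\Q\rtimes\{\pm1\}$ and let $\phi$ be the identity. The sets
$\{r,-r\}$, $r\in\Q$, are conjugacy classes, so $R(\phi)=\infty$. Since
$\Q$ is divisible, every finite quotient of $G$ has order at most $2$.
Thus finite quotients detect only two classes and two representations.
On the other hand, for $A=B=\Q$ and $x=e$ the subgroup $L$ is trivial.
Formula \eqref{eq:sum} then gives the functions equal to
$\chi(r)+\chi(-r)$ on $\Q$ and to $0$ elsewhere, with $\chi$ any character
of $\Q$, and these separate all the classes $\{r,-r\}$.
\end{ex}

\end{document}
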